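# Recognizing transverse contact structures on circle bundles from one meridian disc

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of the theorem of E. Giroux [Gi3, Theorem 2.3] which tells when a contact structure on a circle bundle can be made transverse to the fibres. This happens exactly when the structure is universally tight and has negative twisting. The classification in [Gi3] is organized around this theorem.

The original proof relies on the classification of tight contact structures on solid tori and, when the base is a sphere, on lens spaces [Gi2]. The independent treatment by K. Honda [Ho1, Ho2] and the extension to Seifert manifolds by P. Massot [Ms] also go through the classification on solid and thickened tori. The proof below uses no classification beyond Y. Eliashberg's theorem on the ball. It needs no bifurcation analysis, bypass attachments or continued fractions, and its hard direction treats all genera at once.

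Let $V$ be a connected oriented 3-manifold fibred in circles over a closed surface $S$, which is orientable unless stated otherwise. Over a disc of $S$ we use coordinates $z=x+iy=re^{i\varphi}$ and $\theta\in \mathbf S^1=\mathbf R/2\pi\mathbf Z$, with $dx\wedge dy\wedge d\theta>0$. A section over the complement of the disc is homotopic, along the boundary, to $\theta=e\varphi$. The integer $e$ is the Euler number, and equals $-1$ for the Hopf fibration. All contact structures are positive.

Besides the Darboux and Gray theorems and the basic properties of convex surfaces recalled in Section 2.A, we use three facts of contact topology.

- **(B)** The standard structures on $\mathbf R^3$ and $\mathbf S^3$ are tight. In a tight manifold, every Legendrian unknot has $\mathrm{tb}\le-1$ [Be, El2].
- **(E)** Two tight structures on the 3-ball which agree near the boundary are isotopic relative to the boundary [El2].
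- **(F)** A contact structure on $\mathbf S^3\subset\mathbf C^2$ is tight if the standard symplectic form is nondegenerate on its planes [Gr, El1]. This serves only in the easy direction, over the sphere.

In Part 1 we state the theorem, prove its easy direction essentially as in [Gi3], and write down transverse models by a single formula.

In Part 2 we make the fibres Legendrian outside one solid torus. This reduction is common to [Gi3], [Ho2] and [Ms]. We prove it in full.

In Part 3 we replace the classification by two observations about the dividing set of a meridian disc, which is a diagram of $|k|$ chords. First, an outermost chord offers a shortcut to a Legendrian fibre, so maximality of the twisting determines the possible values of $k$. Second, if the structure is universally tight, then $k$ consecutive sheets of the unrolled solid torus form a translation-invariant cylinder. The diagram must therefore have a rotational symmetry. Only two diagrams have it, and the models account for both. The contact Milnor–Wood inequality [Gi3, Theorem 1.1] follows as a corollary. We do not revisit the enumerations in Parts 3 and 4 of [Gi3].

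Several ideas in Part 3 are borrowed. Gaining twisting by going around an outermost chord is the idea behind Honda's bypasses [Ho1]. Completing an invariant disc to a standard sphere comes from [Gi3, Proposition 4.1]. The rigidity of chord diagrams in invariant cylinders is known from [Gi3] and [Ho2]; see also D. Mathews [Mt]. The contribution of this note is to apply these ideas directly to the disc and its $k$-th translate, which makes the classification unnecessary.

## 1. Characterization of transverse structures

### 1.A. How to reach the alternative

**Definition 1.1.** A *vertical knot* in $(V,\xi)$ is a Legendrian knot together with a smooth isotopy to a fibre. Its *twisting* is its contact framing, measured against the framing given by the nearby fibres. The *twisting* $\mathrm{tw}(\xi)$ is the supremum over all vertical knots.

A contact structure is *universally tight* if its lift to the universal cover is tight. It is *virtually overtwisted* if it is tight but has an overtwisted finite cover.

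Every finite cover of $V$ is a circle bundle over a finite cover of $S$, so these notions apply to it as well.

**Theorem 1.2** (Giroux). *Let $V$ be a connected oriented 3-manifold fibred in circles over a closed orientable surface, and let $\xi$ be an orientable contact structure on $V$. Exactly one of the following holds:*

- *$\xi$ is isotopic to a structure transverse to the fibres;*
- *some finite cover of $(V,\xi)$ contains a vertical knot of twisting zero.*

*In the second case the cover can be taken to be $V$ itself, unless $\xi$ is virtually overtwisted.*

**Corollary 1.3** (Giroux; Sato–Tsuboi [ST]). *Let $S$ be a closed surface, orientable or not. Then $V$ carries a contact structure transverse to the fibres if and only if*
$$e\le-\chi(S)\ \text{ when }\chi(S)\le0,\qquad e<0\ \text{ when }\chi(S)>0 .$$

*Remark.* The introduction of [Gi3] assumes that $\xi$ is orientable, as we do. Theorem 2.3 of the arXiv version asks only for orientability along the fibres, which is not enough. On $\mathbf T^3$, the structure $\cos(\theta+x/2)\,dx-\sin(\theta+x/2)\,dy=0$ is orientable along the fibres but not orientable, so it cannot be made transverse. On a double cover it becomes transverse after adding $\varepsilon\,d\theta$, so the second case fails too. A structure orientable only along the fibres falls under Theorem 1.2 after a double cover of $S$.

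The theorem follows from two propositions.

**Proposition 1.4.** *A contact structure transverse to the fibres is universally tight and has negative twisting.*

**Proposition 1.5.** *An orientable, universally tight contact structure with negative twisting is isotopic to one transverse to the fibres.*

*Proof of Theorem 1.2.* Transversality passes to finite covers, so by Proposition 1.4 the two cases exclude each other. Stabilization lowers the twisting of a knot by one. Hence a vertical knot of twisting zero exists as soon as $\mathrm{tw}(\xi)\ge0$.

If $\xi$ is overtwisted, then $\mathrm{tw}(\xi)=+\infty$. Indeed, Reeb push-offs of the boundary of an overtwisted disc form an unlink of as many unknots with $\mathrm{tb}=0$ as we like, inside a ball. Take a vertical knot outside this ball. Connected sum with each unknot raises its twisting by one.

The second case therefore holds in $V$ if $\xi$ is overtwisted, and in a finite cover if $\xi$ is virtually overtwisted. Otherwise all finite covers are tight. Since $\pi_1(V)$ is residually finite [He], every compact subset of the universal cover embeds in a finite cover, so $\xi$ is universally tight. Then either $\mathrm{tw}(\xi)\ge0$ or Proposition 1.5 applies. ∎

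### 1.B. Twisting of a transverse structure

We prove Proposition 1.4.

Suppose first that $S$ is not a sphere, and pull $V$ back to the universal cover $\mathbf R^2$ of $S$. Choose the fibre coordinate $\theta$ constant along the Legendrian lifts of the lines $x=\text{const}$. Then $\xi$ has equation $d\theta-p\,dx=0$ with $\partial_yp>0$. So $(x,y,\theta)\mapsto(x,p,\theta)$ is a contact embedding into $(\mathbf R^2\times\mathbf S^1,\ d\theta-p\,dx)$. It lifts to an embedding of the universal cover into the standard $\mathbf R^3$, which is tight.

Now compose with the contact embedding into the standard sphere
$$(x,p,\theta)\longmapsto \frac{\bigl(e^{i(\theta-xp/2)},\,w\bigr)}{\sqrt{1+|w|^2}},\qquad w=\frac{x+ip}{\sqrt2}.$$
The fibres over the line $x=0$ become disjoint circles in the 2-sphere $\operatorname{Re}w=0$, so they are unknotted and unlinked. A vertical knot of $V$ lifts with its isotopy, and becomes an unknot whose invariant $\mathrm{tb}$ is its twisting. By (B), this twisting is negative.

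Suppose now that $S$ is a sphere, with colatitude $r$ and longitude $\varphi$. Trivialize $V$ over each hemisphere by Legendrian lifts of the meridians issuing from the pole. In each trivialization, $\xi$ has equation $d\theta+p\,d\varphi=0$, with $\partial_rp>0$ and $p=0$ at the pole. Along the equator, the northern function $p$ is therefore positive and the southern one negative. Thus a constant southern section is negatively transverse to $\xi$ there. In northern coordinates it satisfies $d\theta/d\varphi<-p<0$, whence $e<0$.

The universal cover of $V$ is then $\mathbf S^3$ with its Hopf fibration. The Hopf fibres span the kernel of the symplectic form restricted to $\mathbf S^3$, so the lift of $\xi$ is tight by (F). A vertical knot of twisting $t$ lifts to an unknot with $\mathrm{tb}=|e|\,t+1$, and (B) gives $t<0$. ∎

### 1.C. Legendrian fibrations with one singular fibre

Fix coordinates over a disc $\{r\le2\}$ of $S$, and integers $n\ge1$ and $k$. A *form of type $(n,k)$* is a contact form $\beta$, defined outside the fibre $z=0$, which vanishes on the fibres and satisfies
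$$\beta=\operatorname{Re}\bigl(e^{in\theta}z^{k-1}\,dz\bigr)\qquad\text{for }0<r\le2 .$$
A cooriented contact structure on $V$ is in *normal form of type $(n,k)$* if it is defined by such a form outside $\{r<1/2\}\times\mathbf S^1$.

Pull $\beta$ back by a section which reads $\theta=e\varphi$ on the punctured disc. The result is a nonvanishing 1-form on the punctured surface, equal near the puncture to a positive multiple of $\operatorname{Re}(z^{ne+k-1}dz)$. The Poincaré–Hopf formula gives
$$k-1=-\chi(S)-ne. \tag{1}$$

Suppose $k\ge1$, so that $\beta$ is smooth on $V$. Let $\tau$ be a 1-form on $V$ which is positive on the fibres and equals $e^{nr^2/2}(d\theta+r^2d\varphi)$ near $z=0$. Let $f\colon S\to[0,1]$ be supported in $\{r<1/2\}$ and equal to $1$ near $0$.

**Lemma 1.6.** *Let $k\ge1$ and let $\varepsilon>0$ be small.*

**a)** *The plane fields $\xi_\pm=\ker(\beta\pm\varepsilon f\tau)$ are contact structures in normal form, isotopic to structures transverse to the fibres.*

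**b)** *If $k\ge2$, no isotopy supported in $\{r<2\}\times\mathbf S^1$ carries $\xi_+$ to $\xi_-$.*

*Proof.* a) Near $z=0$ we have
$$\beta\wedge d\tau+\tau\wedge d\beta=-n\,\tau\wedge\operatorname{Re}\bigl(e^{in\theta}z^{k-1}(r\,dr+ir^2d\varphi)\wedge dz\bigr)=0,$$
because $r\,dr+ir^2d\varphi=\bar z\,dz$. So $\alpha=\beta\pm\varepsilon\tau$ satisfies there
$$\alpha\wedge d\alpha=\bigl(n\,r^{2k-2}+2\varepsilon^2e^{nr^2}\bigr)\,dx\wedge dy\wedge d\theta>0 .$$
Outside a fixed neighbourhood of $z=0$, the form $\beta$ is itself contact. Hence for small $\varepsilon$ all the forms $\beta\pm\varepsilon\bigl(f+s(1-f)\bigr)\tau$, $s\in[0,1]$, are contact. For $s=1$ they do not vanish on the fibres, and Gray's theorem concludes.

b) Along the disc $\{r\le2,\ \theta=0\}$, write $\beta\pm\varepsilon f\tau=a\,dx+b\,dy+c\,d\theta$. The field $Y=b\,\partial_x-a\,\partial_y$ is a section of $\xi_\pm$. On the boundary it is independent of the sign and has winding number $1-k$. At a zero of $Y$, the plane $\xi_\pm$ is the tangent plane of the disc, with orientation $\pm$. So the Euler number of $\xi_\pm$ on the disc, relative to $Y$, is $\pm(1-k)$. These two numbers differ when $k\ge2$. ∎

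## 2. Reduction to a solid torus

### 2.A. How to bend a convex surface

The statements of this section are standard [Lu, Gi1, Ka, Ho1]; Lemma 2.1b is a form of [Gi3, Lemma 4.2].

Let $F$ be a compact connected oriented surface in a cooriented contact manifold. It is *convex* for a transverse vector field $X=\partial_t$ if $X$ preserves $\xi$ near $F=\{t=0\}$. Then $\xi$ has an invariant equation $\gamma+u\,dt=0$, and the contact condition reads
$$Q_u(\gamma):=u\,d\gamma+\gamma\wedge du>0 .$$
The operator $Q_u$ is linear, and $Q_{mu}(m\gamma)=m^2Q_u(\gamma)$ for every function $m$. The *dividing set* is the regular level $\Gamma=\{u=0\}$.

If $F$ has boundary, we require a *standard collar*. This means that near each boundary circle $\{b=0\}$ the structure has equation $\cos(\ell a)\,dt\pm\sin(\ell a)\,db=0$, with $a\in\mathbf S^1$ and $\ell\ge1$. An isotopy is *local* if it is supported in a thin neighbourhood of a compact part of $\operatorname{Int}F$. We use two basic facts.

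- **Genericity** ([Gi1], [Ho1, Proposition 3.1]). If $X$ is transverse to $F$ and gives it a standard collar, then a local isotopy of $\xi$ makes $F$ convex for $X$. (The references perturb $F$ and extend $X$ from the collar; we pull the result back by an isotopy.)
- **Counting** [Ka, Ho1]. Along a Legendrian curve of $F$ transverse to $\Gamma$, the contact framing loses half a turn against $X$ at each crossing of $\Gamma$.

We allow Legendrian knots to have corners. Rounding a corner in a Darboux chart changes neither the knot type nor the contact framing.

**Lemma 2.1.** *Let $F$ be convex, with equation $\gamma+u\,dt=0$.*

**a)** *Let $\xi'$ be an invariant contact structure on $F\times\mathbf R$ which agrees with $\xi$ near $\partial F$, and whose function $u'$ has everywhere the sign of $u$. Then $\xi'$ is isotopic to $\ker(\gamma+u\,dt)$ on $F\times\mathbf R$. Moreover, a local isotopy makes $\xi$ equal to $\xi'$ near $F$.*

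**b)** *Let $v$ be any function on $F$ with $0$ as a regular value. Let $P\supset\partial F$ be a compact set such that $v$ vanishes somewhere in each component of $F\setminus P$. Then every germ of 1-form along $P$ with $Q_v>0$ extends to $F$ with $Q_v>0$.*

**c)** *Let $c\subset F$ be a simple closed curve in the interior, or a proper arc which is Legendrian near its ends. Suppose that $c$ is transverse to $\Gamma$ and that each component of $F\setminus c$ meets $\Gamma$. Then a local isotopy makes $c$ Legendrian, and $F$ remains convex with the same dividing set.*

**d)** *If $\xi$ is tight and a component of $\Gamma$ bounds a disc in $F$, then $\Gamma$ is connected.*

*Proof.* a) Rescale so that $u'=u$. The forms $(1-s)\gamma+s\gamma'+u\,dt$ are then all contact. Gray's vector field is invariant under translations, hence complete, and it vanishes near $\partial F\times\mathbf R$. This gives the first claim.

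For the second, cut off the Hamiltonian of $X$ by a function of $t$. The new field remains tangent to the cylinders over the Legendrian circles of the collar. Its flow identifies an arbitrarily thin neighbourhood of $F$ with the whole invariant $F\times\mathbf R$. Apply isotopy extension to the Gray isotopy restricted to a neighbourhood of $F\times\{0\}$.

b) Extend the germ arbitrarily to a form $\gamma_0$. Every point of $F\setminus P$ is interior to a disc in $F\setminus P$ which meets $\{v=0\}$ in a single diameter: thicken a path from the point to this level. Choose oriented coordinates $(a,b)$ on the disc with $v=mb$ and $m>0$. For a radially decreasing bump function $\kappa$,
$$Q_v(m\kappa\,da)=m^2(\kappa-b\,\partial_b\kappa)\,da\wedge db .$$
This is nonnegative, and positive wherever $\kappa>0$. Cover the compact set $\{Q_v(\gamma_0)\le0\}$ by finitely many such discs, and add large multiples of the corresponding forms to $\gamma_0$.

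c) Let $\mathrm{pr}$ be a tubular projection onto $c$ for which $\Gamma$ is a union of fibres. Then $m=u/\mathrm{pr}^*u$ is smooth and positive near $c$. Put $\gamma_0=\gamma-m\,\mathrm{pr}^*(\gamma|_c)$. This form vanishes on $c$ and equals $\gamma$ near $\partial F$. It satisfies $Q_u(\gamma_0)=Q_u(\gamma)$, because the difference is $m^2$ times a 2-form pulled back from $c$. Apply b) with $P=c\cup\partial F$, and then a).

d) Otherwise, push this component off itself, towards a side containing another component. By c), the resulting curve can be made Legendrian. It misses $\Gamma$ and bounds a disc, so it has $\mathrm{tb}=0$, contrary to (B). ∎

### 2.B. Making the fibres Legendrian

**Lemma 2.2.** *An orientable contact structure $\xi$ with $\mathrm{tw}(\xi)=-n<0$ is tight, and is isotopic to a structure in normal form of type $(n,k)$ for some $k$.*

*Proof.* Tightness was seen in the proof of Theorem 1.2. Coorient $\xi$ and move a vertical knot of twisting $-n$ onto a fibre. By the Legendrian neighbourhood theorem, we may assume that $\xi$ is defined near this fibre by $\cos n\theta\,dx-\sin n\theta\,dy$. The fibres are now Legendrian over a neighbourhood of a disc $R\subset S$. We enlarge $R$ by one band at a time.

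Let $\{x=0,\ 0\le y\le1\}$ be an arc attached to $R$, and let $A$ be the annulus above it. Wherever the fibres are Legendrian, $\xi$ is defined by a form
$$\operatorname{Re}(e^{iH}dz)=\cos H\,dx-\sin H\,dy, \tag{2}$$
where $H$ has degree $n$ on the fibres. The contact condition is $\partial_\theta H>0$. We can therefore choose $\theta$ over the band so that $H=n\theta$ near both ends. Then $\partial_x$ gives $A$ a standard collar, and a local isotopy makes $A$ convex for $\partial_x$. Its dividing set $\Gamma$ has $2n$ ends on each boundary circle.

No arc of $\Gamma$ returns to the circle it starts from. Otherwise, a core curve of $A$ which goes around an outermost such arc would meet $\Gamma$ in $2n-2$ points. By Lemma 2.1c it would yield a vertical knot of twisting $1-n$. So all the arcs cross $A$, and by Lemma 2.1d there are no closed components.

Up to isotopy relative to the collar, $\Gamma$ is thus determined by the integer shift between its lower and upper ends. This shift is even, since $u$ has constant sign on each complementary strip. Every even shift is realized by (2) with $H=n\theta+g(y)$, where $g$ is constant near each end with values in $2\pi\mathbf Z$. By Lemma 2.1a, a local isotopy makes $\xi$ equal to this model near $A$. The fibres are then Legendrian over a neighbourhood of $R$ and of the arc.

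After finitely many bands, the fibres are Legendrian outside a disc, which we take to be $\{r<1/4\}$. Around it, $\xi$ has the form (2). Let $k-1$ be the degree of $H$ in $\varphi$, and write $H=n\theta+(k-1)\varphi+G$ with $G$ real-valued. Replace $\theta$ by $\theta+\kappa(r)G/n$, where $\kappa$ increases from $0$ to $1$ between $r=1/4$ and $r=1/2$. This is again a fibre coordinate, and it puts $\xi$ in normal form. ∎

## 3. Study of the meridian disc

### 3.A. How to read the solid torus on a disc

Let $\xi$ be a tight structure in normal form of type $(n,k)$. Put
$$W=\{r\le1\}\times\mathbf S^1,\quad T=\partial W,\quad \Delta=\{r\le1\}\times\{0\},\quad \rho=\log r,\quad h=n\theta+k\varphi .$$
Near $T$, the structure is defined by $r^{-k}\beta=\cos h\,d\rho-\sin h\,d\varphi$. If $k=0$, then $\xi$ is tangent to $T$ along $\partial\Delta$, which is an unknot with $\mathrm{tb}=0$. Hence $k\ne0$.

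The torus $T$ is convex for $\partial_\rho$, with $u=\cos h$ and $\gamma=-\sin h\,d\varphi$. We have $Q_u(du)=0$ and $\gamma-du/k=(n/k)\sin h\,d\theta$. So by Lemma 2.1a, an isotopy supported near $T$ gives $\xi$ the equation
$$\cos h\,d\rho+\operatorname{sgn}(k)\sin h\,d\theta=0\qquad\text{near }T. \tag{3}$$
The meridians of $T$ are now Legendrian, and so are the lines $\sin h=0$ on $T$.

The vector field
$$Z=\partial_\theta-\frac nk\,\partial_\varphi$$
preserves (3) and gives $\Delta$ a standard collar. After a further isotopy supported in $\operatorname{Int}W$, the disc $\Delta$ is convex for $Z$. We then say that $\xi$ is *prepared*.

The dividing set $C$ of $\Delta$ has $2|k|$ *ends*, the points of $\partial\Delta$ where $\sin h=0$. By Lemma 2.1d it consists of $|k|$ disjoint chords. We call its isotopy class the *diagram*. A chord is *short* if it joins two adjacent ends. Every diagram has a short chord.

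**Lemma 3.1.** *Two prepared tight structures of the same type and with the same diagram are isotopic on $W$ relative to $T$.*

*Proof.* A local isotopy makes the dividing sets equal. By Lemma 2.1a, we may then assume that the structures agree near $T\cup\Delta$. What remains of $W$ is a ball, and (E) applies. ∎

### 3.B. Shortcuts

**Lemma 3.2.** *If $\xi$ is in normal form of type $(n,k)$ and $\mathrm{tw}(\xi)=-n$, then either $k=1$, or $n=1$ and $k\ge2$.*

*Proof.* We may assume that $\xi$ is prepared. A *staircase* is a simple closed curve on $T$ which goes once around in $\theta$, alternately climbing along the lines $\sin h=0$ and taking *steps* along meridians, with $h$ monotone. We measure steps in units of $\pi$ in $h$. Each unit crosses the dividing set $\{\cos h=0\}$ of $T$ once.

A staircase is a vertical knot. If it goes $j$ times around in $\varphi$, its steps have total length $2|n+jk|$, and the framing of $T$ exceeds the fibre framing by $j$. Its twisting is therefore
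$$j-|n+jk|. \tag{4}$$

Suppose that one step lies on $\partial\Delta$. Choose two points of this step where $\cos h=0$. By (3), the radii of $\Delta$ are Legendrian near these points. Replace the part $\delta$ of the step between them by a proper arc $\delta'\subset\Delta$, radial near its ends and transverse to $C$. If $C$ meets both sides of $\delta'$, Lemma 2.1c makes $\delta'$ Legendrian without changing $\xi$ near $T$. Sliding $\delta$ to $\delta'$ in $\Delta$ is an isotopy of the knot which preserves the framing $Z$ along the arc. So this *shortcut* raises the twisting by
$$\tfrac12\bigl(\#(\delta\cap C)-\#(\delta'\cap C)\bigr).$$

We know that $k\neq0$. In each of the three remaining cases to be excluded, we find a vertical knot of twisting greater than $-n$. Let $p,q$ be the ends of a short chord.

*Case $k=-1$.* A line $\sin h=0$ closes up with $j=n$. Its twisting is $n$.

*Case $n\ge2$ and $|k|\ge2$.* Take a staircase with $j=0$, whose steps have total length $2n\ge4$. Since a meridian has length $2|k|\ge4$, we can place on $\partial\Delta$ a step of length $3$ with $p$ and $q$ in its interior. Give the other steps length $1$ and put them at distinct levels. The twisting is $-n$. The shortcut around the chord $pq$ misses $C$ and has chords on both sides. It removes two crossings, giving twisting $1-n$.

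*Case $n=1$ and $k\le-2$.* Take a staircase with $j=1$ and a single step, placed on $\partial\Delta$. By (4) its twisting is $2-|k|$. The step has length $2|k|-2$, so its interior contains all the ends except three consecutive ones. Position it so that $p$ and $q$ are among these three. There is a shortcut separating these three ends from the others which crosses only the chord issuing from the third. The number of crossings drops from $2|k|-3$ to $1$, giving twisting $0$. ∎

### 3.C. Symmetry of the diagram

This is the only step that uses universal tightness.

**Lemma 3.3.** *Let $\xi$ be a prepared structure of type $(1,k)$ with $k\ge2$. If $\xi$ is universally tight on $V$, all its chords are short. There are thus only two possible diagrams.*

*Proof.* Use the flow of $Z$ to identify the universal cover of $W$ with $\Delta\times\mathbf R$, so that $Z=\partial_t$ and $t=\theta$. The lifted structure $\tilde\xi$ is invariant under $\partial_t$ near $\partial\Delta\times\mathbf R$ and near each disc $\Delta\times\{2\pi j\}$, $j\in\mathbf Z$.

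The deck transformation is the translation by $2\pi$ composed with the rotation by $2\pi/k$. This has two consequences:

- the diagram $C'$ at height $2\pi$ is $C$ rotated by two ends;
- the translation by $2\pi k$ preserves $\tilde\xi$.

Let $\eta$ be the invariant contact structure on $\Delta\times\mathbf R$ which equals $\tilde\xi$ near $\Delta\times\{0\}$. Then $\eta$ and $\tilde\xi$ agree near the whole boundary of the ball
$$B=\Delta\times[0,2\pi k].$$
Moreover, $B$ embeds in the universal cover of $V$. Indeed, the fibre has infinite order in $\pi_1(V)$ if $S$ is not a sphere. If $S$ is a sphere, its order is $|e|$, which equals $k+1$ by (1). Hence $\tilde\xi$ is tight on $B$.

**Assertion.** *Every short chord of $C'$ is a chord of $C$.*

*Proof.* Suppose that two adjacent ends $p,q$ are joined in $C'$ but not in $C$. View $\Delta$ as a hemisphere of $\mathbf S^2$. We complete $C$ to a single closed curve by disjoint arcs in the other hemisphere. First join $p$ to $q$. Then, as long as several components remain, join two adjacent free ends which belong to different components. Finally, join the last two ends.

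By Lemma 2.1b, $\eta$ extends to an invariant structure on $\mathbf S^2\times\mathbf R$ with this connected dividing set. The standard structure $dt+x\,dy-y\,dx=0$ on $\mathbf R^3\setminus\{0\}$ is also of this kind, for the flow $(e^sx,e^sy,e^{2s}t)$. By Lemma 2.1a the two are isomorphic, so the extension is tight.

Now replace $\eta$ by $\tilde\xi$ inside $B$. By (E), the new structure on $\mathbf S^2\times\mathbf R$ is isotopic to the old one, so it is tight. The sphere $\mathbf S^2\times\{2\pi\}$ is convex in it, and is divided by $C'$ together with the added arcs. The chord $pq$ and the first added arc form a closed component. Since $k\ge2$, there is another component. This contradicts Lemma 2.1d. ∎

The set of short chords of $C$ is thus nonempty and stable under rotation by two ends. The $k$ rotated copies of one short chord use up all $2k$ ends, which proves the lemma. ∎

### 3.D. Comparison with the models

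*Proof of Proposition 1.5.* Put $n=-\mathrm{tw}(\xi)$. By Lemmas 2.2 and 3.2, we may assume that $\xi$ is in normal form of type $(n,k)$, where $k=1$, or $n=1$ and $k\ge2$. Let $\xi_\pm$ be the models built in Lemma 1.6 from the same form $\beta$. They are isotopic to transverse structures, hence universally tight by Proposition 1.4.

The structures $\xi$, $\xi_+$ and $\xi_-$ agree outside $\{r<1/2\}\times\mathbf S^1$. Prepare all three, using the same isotopy near $T$. They then agree near $T$ and outside $W$.

If $k=1$, there is only one diagram, so $\xi$ is isotopic to $\xi_+$ by Lemma 3.1.

If $k\ge2$, there are only two possible diagrams by Lemma 3.3. Those of $\xi_+$ and $\xi_-$ are different, by Lemmas 3.1 and 1.6b. So $\xi$ has the diagram of one of the models, and is isotopic to it by Lemma 3.1. ∎

*Proof of Corollary 1.3.* Suppose that $V$ carries a transverse structure. Passing to the orientation cover of a non-orientable base doubles both $e$ and $\chi(S)$, so we may assume that $S$ is orientable. By Proposition 1.4 and Lemmas 2.2 and 3.2, the structure has a normal form with $k\ge1$. Formula (1) gives $ne\le-\chi(S)$ with $n\ge1$, which implies the stated inequalities.

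Conversely, suppose that $k=1-\chi(S)-e\ge1$. Consider the unit tangent bundle of $S$ with its tautological contact structure, whose plane at $v$ is the preimage of the line $\mathbf Rv$. Over a disc, this structure is defined by $\operatorname{Re}(e^{i\theta_0}dz)$ for a suitable fibre coordinate $\theta_0$. Remove the central fibre and glue in a new one by $\theta_0=\theta+(k-1)\varphi$. After rescaling, we obtain a form of type $(1,k)$ on a bundle whose Euler number is $e$ by (1), that is, on $V$. Lemma 1.6a then provides a transverse structure.

This construction also works when $S$ is not orientable. The forms $\beta$ and $\tau$ then take values in the orientation bundle of $S$, so $\ker(\beta+\varepsilon\tau)$ is still well defined. Formula (1) is checked on the orientation cover.

The only case allowed by the inequalities and not yet covered is $S=\mathbf S^2$ with $e=-1$. There the standard structure of $\mathbf S^3$ is transverse to the Hopf fibres. ∎

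## References

[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983), 87–161.

[El1] Y. Eliashberg, *Filling by holomorphic discs and its applications*, London Math. Soc. Lecture Note Ser. 151 (1990), 45–67.

[El2] Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992), 165–192.

[Gi1] E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991), 637–677.

[Gi2] E. Giroux, *Structures de contact en dimension trois et bifurcations des feuilletages de surfaces*, Invent. Math. 141 (2000), 615–689.

[Gi3] E. Giroux, *Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface*, Comment. Math. Helv. 76 (2001), 218–262. Numbering follows arXiv:math/9911235.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[He] J. Hempel, *Residual finiteness for 3-manifolds*, Ann. of Math. Stud. 111 (1987), 379–396.

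[Ho1] K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000), 309–368.

[Ho2] K. Honda, *On the classification of tight contact structures II*, J. Differential Geom. 55 (2000), 83–143.

[Ka] Y. Kanda, *The classification of tight contact structures on the 3-torus*, Comm. Anal. Geom. 5 (1997), 413–438.

[Lu] R. Lutz, *Structures de contact sur les fibrés principaux en cercles de dimension trois*, Ann. Inst. Fourier 27, no. 3 (1977), 1–15.

[Ms] P. Massot, *Geodesible contact structures on 3-manifolds*, Geom. Topol. 12 (2008), 1729–1776.

[Mt] D. Mathews, *Chord diagrams, contact-topological quantum field theory and contact categories*, Algebr. Geom. Topol. 10 (2010), 2091–2189.

[ST] A. Sato and T. Tsuboi, *Contact structures of closed 3-manifolds fibered by the circle*, Mem. Inst. Sci. Tech. Meiji Univ. 33 (1994), 41–46.
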